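\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}
\newtheorem{MThm}{Theorem}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Pro]{Definition}
\newtheorem{Example}[Pro]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that sets modeled on Carnot groups have tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ and $M$ be Carnot groups. Pauls showed that an $N$-rectifiable subset of $M$ of finite measure is $N$-approximable and has, almost everywhere, a unique approximate tangent cone isomorphic to $N$. We give a short proof from the Lebesgue differentiation and Radon--Nikodym theorems. First, we pull Hausdorff measure back to $N$ by a Borel right inverse of the parametrization and compute its blow-up. This replaces the Jacobian, the Sard-type lemma and the decomposition into biLipschitz pieces. Second, we read off approximability and the tangent cone from the blow-up. The differentiability theorem that we use is proved along the way. Third, we give a direct proof of the companion theorem on level sets of $C^1_N$ functions.
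\end{abstract}

\maketitle

\section{Introduction}

A rectifiable subset of Euclidean space looks like a plane near almost every one of its points. Much of the theory behind this fact extends to metric spaces (\cite{Kir}, \cite{AK}), but a Carnot group may contain no Lipschitz images of $\R^k$ of positive measure in the dimensions of interest. Pauls \cite{Pauls} therefore proposed to use a second Carnot group as the model. If $N$ has Hausdorff dimension $k$, a subset of a Carnot group $M$ is countably $N$-rectifiable when Lipschitz images of countably many subsets of $N$ cover $\Ha^k$ almost all of it. See \cite{AL} and \cite{AM} for the place of this notion among others, and \cite{MSSC} and \cite{IMM} for the case $N=\R^k$.

Our subject is the main theorem of \cite{Pauls}, stated there as Theorem A and in detail as Theorems 4.3 and 5.4.

\begin{MThm}\label{main}
Let $N$ and $M$ be Carnot groups and let $k$ be the Hausdorff dimension of $N$. Let $E\subset M$ be countably $N$-rectifiable, with locally finite $\Ha^k$ measure. Then for $\Ha^k$ almost every $a\in E$ there is an injective graded homomorphism $L:N\to M$ such that, with $T=L(N)$,
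\begin{itemize}
\item $E$ is $T$-approximable at $a$;
\item $T$ is an approximate tangent cone of $E$ at $a$, and no other subgroup isomorphic to $N$ is one.
\end{itemize}
In particular, $E$ is $N$-approximable.
\end{MThm}

Roughly, approximability says that in small balls about $a$ nearly all of $E$ lies close to $aT$, and every point of $aT$ has a definite amount of $E$ close to it. The definitions are in Sections \ref{rect} and \ref{cones}. The set $E$ need not be measurable. Finite measure is assumed in \cite[Theorem 5.4]{Pauls}. It is left out of the other two statements there, but Example \ref{ex} shows that some such assumption is necessary.

The proof in \cite{Pauls} quotes Pansu's differentiability theorem \cite{Pansu} in its form for measurable domains (\cite{VU}, \cite{Mag}). It then introduces a Jacobian, proves a Sard-type lemma, splits the map into almost isometric pieces as in \cite{Kir}, and computes the density of $E$. Finally it makes these estimates uniform on compact subsets, following \cite[Theorem 15.11]{Mattila}. We replace the steps after differentiability by one computation at one point. Below, $h_r$ denotes dilation by $r$.

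\begin{MThm}\label{blow}
Let $K\subset N$ be compact and $f:K\to M$ Lipschitz. Let $\nu$ be a finite Borel measure on $M$ which vanishes on $\Ha^k$ null sets. Then for $\nu$ almost every $a\in f(K)$ there are an injective graded homomorphism $L:N\to M$ and a number $c>0$ such that
\[
\lim_{r\to0}\frac1{r^k}\int_M\phi\bigl(h_{1/r}(a^{-1}p)\bigr)\,d\nu(p)=c\int_N\phi(Ly)\,dy
\qquad\text{for all }\phi\in C_c(M).
\]
\end{MThm}

The proof rests on two observations. First, choosing one preimage for each point of $f(K)$ turns $\nu$ into an absolutely continuous measure on $N$. Its density is positive at almost every chosen preimage, and this gives the lower bounds on mass without an area formula. Second, if the differential at such a preimage had a kernel, then $\nu$ would have infinite upper density at the image point. This happens only on a null set, so no Sard-type lemma is needed.

The last lemma in the proof of Theorem \ref{main} also applies to level sets. With a volume comparison it gives \cite[Theorem C]{Pauls}, at every noncharacteristic point of every level set.

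\begin{MThm}\label{level}
Let $k\ge2$, let $f\in C^1_N$, and suppose that the horizontal gradient of $f$ does not vanish at $x$. Let $T$ be the kernel of the Pansu differential of $f$ at $x$. Then, with respect to $\Ha^{k-1}$, the level set of $f$ through $x$ is $T$-approximable at $x$, and $T$ is its only approximate tangent cone at $x$ among subgroups isomorphic to $T$.
\end{MThm}

The partial converse \cite[Theorem B]{Pauls}, which concerns strong approximate tangent cones, is a separate statement and is not treated here.

What we offer is the proof of Theorem \ref{main}; the statements themselves are not claimed as new. Theorem \ref{blow} is classical in Euclidean space (see \cite[\S11]{Simon}), and in Carnot groups it can also be derived from Magnani's area formula \cite{Mag}. David and Kinneberg \cite[Theorem 1.4]{DK} show, for more general domains, that a closely related property of tangent measures is equivalent to the existence of a biLipschitz decomposition. Our second observation is a pointwise relative of the nondegeneracy of regular mappings in \cite{DS} and of \cite[Lemma 5.5.3]{AGS}. Our proof of differentiability adapts to compact domains the blow-up argument of Kleiner, M\"uller and Xie \cite[Appendix A]{KMX}. The density lemma is standard \cite[2.10.19]{Fed}. Finer results on level sets follow from the implicit function theorem of \cite{FSSC}; see also \cite{JNGV}.

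Section \ref{back} fixes notation and proves the density lemma and differentiability. Section \ref{blowup} proves Theorem \ref{blow}. Sections \ref{rect} and \ref{cones} deduce the two parts of Theorem \ref{main}. Section \ref{levels} proves Theorem \ref{level} and is not used elsewhere.

\section{Background results for Carnot groups}\label{back}

\subsection{Distances and measures}
We identify a Carnot group $N$ with its stratified Lie algebra $N_1\oplus\dots\oplus N_l$ by the exponential map. Thus the identity is $0$, and connected subgroups are the same as subalgebras. The dilation $h_r$ is multiplication by $r^j$ on $N_j$. Fix a Euclidean norm $\|\cdot\|$ which extends the given one on the horizontal layer $N_1$ and makes the layers orthogonal. We write $d$ for the Carnot--Carath\'eodory distance, $|y|=d(0,y)$, and $B(x,r)$ for closed balls. As in \cite{Pauls}, $\Ha^q$ is the unnormalized spherical Hausdorff measure. The same notation is used in $M$.

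We use the following textbook facts (see \cite{LD} and \cite[Chapter 1]{Hei}).
\begin{itemize}
\item The distance $d$ is left invariant, is scaled by $r$ under $h_r$, and induces the usual topology. Balls are compact. The quantity $|y|$ is comparable to $\sum_j\|y_j\|^{1/j}$, where $y_j$ is the component of $y$ in $N_j$.
\item The projection $\pi:N\to N_1$ is a $1$-Lipschitz homomorphism. Every element of $N$ is a finite product of horizontal elements.
\item Lebesgue measure, written $\vol$ or $dy$, is invariant under left and right translations and is scaled by $r^k$ under $h_r$. It is a constant multiple of $\Ha^k$ on $N$. It is doubling, so the Lebesgue differentiation theorem holds for the balls $B(x,r)$.
\end{itemize}

A homomorphism $L:N\to M$ is {\bf graded} if it is continuous and commutes with dilations. It is then linear and preserves the layers. A subgroup is {\bf graded} if it is a subalgebra invariant under dilations.

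\begin{Lem}\label{dens}
Let $\nu$ be a finite Borel measure on $M$ and let $A\subset M$ be Borel. Then
\begin{enumerate}
\item $\nu(B(a,r))=O(r^k)$ as $r\to0$, for $\Ha^k$ almost every $a\in M$;
\item $\nu(B(a,r)\setminus A)=o(r^k)$ as $r\to0$, for $\Ha^k$ almost every $a\in A$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mu$ be a finite Borel measure, $G$ an open set and $t>0$. Let $D$ be the set of $a\in G$ with $\limsup_{r\to0}r^{-k}\mu(B(a,r))>t$. By the $5r$ covering lemma there are disjoint balls $B(a_i,r_i)\subset G$, with radii as small as we please, such that $\mu(B(a_i,r_i))>tr_i^k$ and the balls $B(a_i,5r_i)$ cover $D$. Hence $\Ha^k(D)\le10^k\mu(G)/t$.

For (1), take $\mu=\nu$ and $G=M$, and let $t\to\infty$. For (2), let $\mu$ be the restriction of $\nu$ to $M\setminus A$. By outer regularity we may take $G\supset A$ with $\mu(G)$ arbitrarily small, for each $t>0$.
\end{proof}

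\subsection{Differentiability of Lipschitz maps}
Let $K\subset N$ be compact and $f:K\to M$ Lipschitz. Given $x\in K$, put
\[
K_r=h_{1/r}(x^{-1}K),\qquad f_r(y)=h_{1/r}\bigl(f(x)^{-1}f(x\,h_ry)\bigr)\quad(y\in K_r).
\]
The maps $f_r$ have the same Lipschitz constant as $f$, and $f_r(0)=0$.

\begin{Pro}[\cite{Pansu}, \cite{VU}, \cite{Mag}]\label{diff}
For almost every $x\in K$ there is a graded homomorphism $L:N\to M$ such that, for every $R>0$,
\begin{equation}\label{pansu}
\sup_{y\in K_r\cap B(0,R)}d(f_r(y),Ly)\to0\qquad\text{as }r\to0.
\end{equation}
\end{Pro}

\begin{proof}
Extend $\pi\circ f$, one coordinate at a time, to a Lipschitz map $F:N\to M_1$. View $X\in N_1$ as a left invariant vector field. Its flow $y\mapsto y\cdot tX$ preserves volume, and the difference quotients of $F$ along it are bounded. So the distributional derivative $XF$ is a bounded function. Let $x$ be a density point of $K$ and a Lebesgue point of $XF$ for all $X$ in a basis of $N_1$. Let $A:N_1\to M_1$ be the linear map with $AX=XF(x)$ on this basis.

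The maps $F_r(y)=(F(x\,h_ry)-F(x))/r$ are uniformly Lipschitz, vanish at $0$, and extend $\pi\circ f_r$. Moreover $XF_r(y)=(XF)(x\,h_ry)$ tends to $AX$ in $L^1_{loc}$. If $G$ is a locally uniform limit of a sequence of the $F_r$ with $r\to0$, then $G-A\pi$ is annihilated by the horizontal fields. It is then annihilated by their brackets, so it is constant, and the constant is $0$. By the Arzel\`a--Ascoli theorem, $F_r\to A\pi$ locally uniformly.

Since $x$ is a density point, $\dist(y,K_r)\to0$ for each $y\in N$. So every sequence $r\to0$ has a subsequence along which $f_r$ converges, in the sense of \eqref{pansu}, to a Lipschitz map $g$ defined on all of $N$. (For each $y$ in a countable dense set, choose $y_r\in K_r$ tending to $y$, and make all the $f_r(y_r)$ converge by a diagonal argument.) We have $g(0)=0$ and $\pi g=A\pi$.

Fix $y\in N$ and $X\in N_1$. The curve $\gamma(t)=g(y\cdot tX)$ is Lipschitz, hence locally Lipschitz in coordinates. At almost every $t$ we have $\gamma(t)^{-1}\gamma(t+u)=uv+o(u)$ for some vector $v$. The component of the left side in $M_j$ is $O(|u|^j)$, so $v$ is horizontal, and $v=(\pi\gamma)'(t)=AX$. Thus $\gamma$ is an integral curve of the left invariant field $AX$, which gives $g(y\cdot X)=g(y)\cdot AX$. By induction,
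\[
g(X_1\cdots X_m)=AX_1\cdots AX_m\qquad\text{for all }X_1,\dots,X_m\in N_1.
\]
These products exhaust $N$. Hence $g$ is a graded homomorphism $L$ which depends only on $A$. As the limit is the same for all subsequences, \eqref{pansu} follows.
\end{proof}

\section{A blow-up formula}\label{blowup}

\begin{proof}[Proof of Theorem \ref{blow}]
\emph{Choice of the point.} The map $f$ has a Borel right inverse $\sigma:f(K)\to K$. Indeed, write $K=\beta(C)$ with $C\subset[0,1]$ the Cantor set and $\beta$ continuous. The function $t(p)=\min\{t\in C: f(\beta(t))=p\}$ is lower semicontinuous, and we take $\sigma(p)=\beta(t(p))$.

If $Z\subset K$ is a Borel set of volume zero, then $\sigma^{-1}(Z)\subset f(Z)$ is $\Ha^k$ null, hence $\nu$ null. By the Radon--Nikodym theorem there is an integrable $w\ge0$, vanishing off $K$, such that
\begin{equation}\label{rn}
\nu(\sigma^{-1}(Z))=\int_Zw\,dy\qquad\text{for all Borel sets }Z\subset N.
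\end{equation}
For $\nu$ almost every $a\in f(K)$, the following hold with $x=\sigma(a)$.
\begin{itemize}
\item[(a)] Formula \eqref{pansu} holds at $x$ for some graded homomorphism $L$.
\item[(b)] The point $x$ is a Lebesgue point of $w$, and $w(x)>0$.
\item[(c)] $\nu(B(a,r))=O(r^k)$.
\item[(d)] $\nu(B(a,r)\setminus\sigma^{-1}(U))=o(r^k)$ for every open set $U\ni x$.
\end{itemize}
Indeed, the sets of $x\in K$ where (a) or (b) fails are null for $w\,dy$, so \eqref{rn} applies. Properties (c) and (d) come from Lemma \ref{dens}, with $U$ running through a countable base. Fix such a point $a$.

\emph{Change of variables.} Let $\phi\in C_c(M)$ and $R>0$. Since $p=f(\sigma(p))$, formula \eqref{rn} and the substitution $\sigma(p)=x\,h_ry$ give
\[
I_r(R):=\frac1{r^k}\int_{\sigma^{-1}(B(x,Rr))}\phi\bigl(h_{1/r}(a^{-1}p)\bigr)\,d\nu(p)
=\int_{K_r\cap B(0,R)}\phi(f_r(y))\,w(x\,h_ry)\,dy.
\]
By (a), $\phi\circ f_r-\phi\circ L\to0$ uniformly on $K_r\cap B(0,R)$. The function $w(x\,h_ry)$ vanishes off $K_r$, and by (b) it tends to $w(x)$ in $L^1(B(0,R))$. Therefore
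\begin{equation}\label{lim}
\lim_{r\to0}I_r(R)=w(x)\int_{B(0,R)}\phi(Ly)\,dy.
\end{equation}

\emph{The map $L$ is injective.} Take $0\le\phi\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Then $I_r(R)\le r^{-k}\nu(B(a,2r))$. By (c), the limit in \eqref{lim} is bounded independently of $R$. Since $w(x)>0$, the set $L^{-1}(B(0,1))$ has finite volume. But this set contains a ball of fixed radius about every point of $\ker L$. A nontrivial kernel is invariant under dilations, hence unbounded, and the volume would be infinite. So $\ker L=\{0\}$.

\emph{The remaining mass is negligible.} By compactness there is $\kappa>0$ with $|Ly|\ge2\kappa$ whenever $|y|=1$. Applying \eqref{pansu} with $R=1$ and $r=d(z,x)$, we find an open set $U\ni x$ such that
\[
d(f(z),a)\ge\kappa\,d(z,x)\qquad\text{for all }z\in U\cap K.
\]
Let $\phi\in C_c(M)$ be supported in $B(0,\rho)$, and take $R=\rho/\kappa$. Every $p\in B(a,\rho r)\cap\sigma^{-1}(U)$ satisfies $d(\sigma(p),x)\le Rr$. Hence
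\[
\left|\frac1{r^k}\int_M\phi\bigl(h_{1/r}(a^{-1}p)\bigr)\,d\nu(p)-I_r(R)\right|
\le\sup|\phi|\;\frac{\nu(B(a,\rho r)\setminus\sigma^{-1}(U))}{r^k},
\]
which tends to $0$ by (d). Since $\phi\circ L$ vanishes off $B(0,R)$, formula \eqref{lim} gives the theorem with $c=w(x)$.
\end{proof}

\section{CC-rectifiability}\label{rect}

We recall Definitions 4.1 and 4.2 of \cite{Pauls}. In the second we allow any exponent $q\ge1$, so that it also covers level sets. For Theorem \ref{main}, $q=k$.

\begin{Def}
A set $E\subset M$ is {\bf countably $N$-rectifiable} if there are Lipschitz maps $f_i:U_i\to M$, $i=1,2,\dots$, with $U_i\subset N$, such that $\Ha^k(E\setminus\bigcup_if_i(U_i))=0$. It is {\bf $N$-rectifiable} if one map suffices.
\end{Def}

\begin{Def}
Let $T$ be a graded subgroup of $M$ and put $T(t)=\{y:\dist(y,T)\le t\}$. A set $E$ is {\bf $T$-approximable} at $a$ if for every $\alpha>0$ there are $\theta,r_0>0$ such that, for $0<r<r_0$,
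\begin{gather}
\Ha^q(E\cap B(b,\alpha r))\ge\theta r^q\qquad\text{for all }b\in aT\cap B(a,r),\label{A1}\\
\Ha^q\bigl(E\cap B(a,r)\setminus aT(\alpha r)\bigr)<\alpha r^q.\label{A2}
\end{gather}
The set $E$ is {\bf $N$-approximable} if at $\Ha^k$ almost every $a\in E$ this holds, with $q=k$, for the image $T$ of some injective graded homomorphism $N\to M$.
\end{Def}

In \cite{Pauls} the subgroup may depend on $\alpha$, so the version above is formally stronger.

\begin{proof}[Proof of Theorem \ref{main}, first part]
Both conclusions of the theorem are local, so we may assume $\Ha^k(E)<\infty$. Then $\nu(A)=\Ha^k(E\cap A)$ is a finite Borel measure, whether or not $E$ is measurable. Each $f_i$ extends to the closure of $U_i$, which is a countable union of compact sets. So the conclusion of Theorem \ref{blow} holds at $\Ha^k$ almost every $a\in E$. Fix such a point and put $T=L(N)$.

The measures $\nu_r(A)=r^{-k}\nu(a\,h_rA)$ converge weakly to the Radon measure $\tau(A)=c\vol(L^{-1}A)$, whose support is $T$. Recall that weak convergence gives $\liminf\nu_r(G)\ge\tau(G)$ for open $G$, and $\limsup\nu_r(D)\le\tau(D)$ for compact $D$.

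Given $\alpha>0$, cover $T\cap B(0,1)$ by finitely many open balls $G_j$ of radius $\alpha/2$ with centers in $T$. Put $\theta=\frac12\min_j\tau(G_j)>0$. For small $r$ we have $\nu_r(G_j)\ge\theta$ for all $j$. Every ball $B(b,\alpha)$ with $b\in T\cap B(0,1)$ contains some $G_j$, and \eqref{A1} follows.

The compact set $D=\{y\in B(0,1):\dist(y,T)\ge\alpha\}$ has $\tau(D)=0$. So $\nu_r(D)\to0$, and \eqref{A2} follows.
\end{proof}

\begin{Example}\label{ex}
Local finiteness cannot be dropped. Let $N=\R$ and $M=\R^2$, and let $q_1,q_2,\dots$ be the rationals in $[0,1]$. The formula $f(3j+t)=(t,q_j)$, $0\le t\le1$, defines a $1$-Lipschitz map on a subset of $\R$. Its image $E$ has infinite length in every open subset of the unit square. So \eqref{A2} fails at every $a\in E\cap(0,1)^2$, for every line $T$ and every $\alpha<1$.
\end{Example}

\section{Implications of approximability}\label{cones}

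We recall Definitions 5.1--5.3 of \cite{Pauls}, with exponential coordinates based at the vertex of the cone.

\begin{Def}
Let $V\subset M$ be a linear subspace and let $Q_V$ be the orthogonal projection onto $V^\perp$. For $0<s<1$ put
\[
X(a,V,s)=\{ay:\ |Q_Vy|<s|y|\}.
\]
We call $V$ an {\bf approximate tangent cone} of $E$ at $a$ if $\limsup_{r\to0}r^{-q}\Ha^q(E\cap B(a,r))>0$ and
\[
\Ha^q\bigl(E\cap B(a,r)\setminus X(a,V,s)\bigr)=o(r^q)\qquad\text{for all }0<s<1.
\]
\end{Def}

The subspace $V$ is not required to be graded.

\begin{Lem}\label{cone}
Suppose $E$ is $T$-approximable at $a$. Then $T$ is an approximate tangent cone of $E$ at $a$, and every approximate tangent cone $V$ of $E$ at $a$ contains $T\cap M_1$.
\end{Lem}

\begin{proof}
The upper density is positive by \eqref{A1} with $b=a$. Fix $s$. The compact set
\[
D=\{y:\tfrac12\le|y|\le1,\ |Q_Ty|\ge s|y|\}
\]
misses $T$, so it misses $T(\alpha)$ for all small $\alpha$. By \eqref{A2}, $\Ha^q(E\cap a\,h_rD)<\alpha r^q$ for $r<r_0(\alpha)$. Since $T$ is graded, $Q_T$ commutes with dilations. So $B(a,r)\setminus X(a,T,s)$ is the union of $\{a\}$ and the sets $a\,h_{2^{-j}r}D$, $j\ge0$. Its intersection with $E$ therefore has measure at most $2\alpha r^q$ for $r<r_0(\alpha)$. This proves the first claim.

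Now let $v\in T\cap M_1$ with $|v|\le1$, and fix $s$. For small $r$, \eqref{A1} shows that $E$ has measure at least $\theta r^q$ in the ball $B(a\,h_rv,sr)\subset B(a,2r)$. So this ball meets $X(a,V,s)$. That is, there is $y$ with $d(y,v)\le s$ and $|Q_Vh_ry|<2sr$. We have $\|u\|\le C|u|$ on the unit ball of $M$, and hence $\|Q_V(r^{-1}h_ry)\|\le2Cs$. Also $r^{-1}h_ry=\pi y+O(r)$ and $\|\pi y-v\|\le s$. Thus
\[
\|Q_Vv\|\le(2C+1)s+O(r).
\]
Letting $r\to0$ and then $s\to0$ gives $v\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, second part]
By Lemma \ref{cone}, $T=L(N)$ is an approximate tangent cone at $a$. Let $V$ be another one which is a subgroup isomorphic to $N$. Then $V$ is a subalgebra, and by Lemma \ref{cone} it contains $L(N_1)$. Since $L(N_1)$ generates $T$, we have $T\subset V$. The dimensions agree, so $V=T$.
\end{proof}

\noindent{\em Remark:} The isomorphism $L:N\to T$ is biLipschitz, by homogeneity and compactness of the unit sphere. It is an isometry when $N$ is given the equivalent left invariant homogeneous distance $d(Ly,Ly')$.

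\section{Level sets of $C^1_N$ functions}\label{levels}

A continuous function $f:N\to\R$ belongs to $C^1_N$ if its distributional horizontal gradient $\nabla_0f:N\to N_1$ is continuous. Mollification shows that such a function has derivative $\langle\nabla_0f(\gamma),(\pi\gamma)'\rangle$ along any horizontal curve $\gamma$. In this section $M=N$ and $q=k-1$.

\begin{proof}[Proof of Theorem \ref{level}]
Multiplying $f$ by a constant, we may assume that $Y=\nabla_0f(x)$ is a unit vector. Put
\[
\ell(y)=\langle Y,\pi y\rangle,\qquad f_r(y)=\frac{f(x\,h_ry)-f(x)}r.
\]
Integrating $\nabla_0f_r(y)=\nabla_0f(x\,h_ry)$ along a shortest horizontal curve from $0$ to $y$ shows that $f_r\to\ell$ locally uniformly. So $\ell$ is the Pansu differential and $T=\ker\ell$. If $S$ is the level set through $x$, then $S_r=h_{1/r}(x^{-1}S)$ is the zero set of $f_r$.

Fix $\alpha>0$. The function $\ell$ does not vanish on the compact set $\{y\in B(0,1):\dist(y,T)\ge\alpha\}$. So $S_r$ misses this set for small $r$, which proves \eqref{A2}.

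For \eqref{A1}, take $r$ so small that $|f_r-\ell|<\alpha/4$ on $B(0,1+\alpha)$. Let $b\in T\cap B(0,1)$, and put $A=S_r\cap B(b,\alpha)$ and $J=\{tY:|t|\le\alpha/2\}$. If $y\in B(b,\alpha/4)$, then $|\ell(y)|\le\alpha/4$. So $f_r$ has opposite signs at the two ends of the segment $yJ\subset B(b,\alpha)$, and this segment meets $A$. Therefore
\[
B(b,\alpha/4)\subset A\cdot J.
\]
Cover $A$ by balls $B(p_i,\rho_i)$ with $0<\rho_i\le\alpha$. Cutting $J$ into pieces of length at most $\rho_i$, we cover $B(p_i,\rho_i)\cdot J$ by at most $2\alpha/\rho_i$ right translates of $B(p_i,2\rho_i)$. Right translations preserve volume, so
\[
\Bigl(\frac\alpha4\Bigr)^k\le\sum_i\frac{2\alpha}{\rho_i}(2\rho_i)^k=4\alpha\sum_i(2\rho_i)^{k-1}.
\]
A ball of radius $\rho_i$ has diameter $2\rho_i$. Hence $\Ha^{k-1}(A)\ge4^{-k-1}\alpha^{k-1}$, which is \eqref{A1} after rescaling.

By Lemma \ref{cone}, $T$ is an approximate tangent cone, and any other one, $V$, contains $T\cap N_1$. If $V$ is a subgroup isomorphic to $T$, it is a subalgebra of codimension one in a nilpotent Lie algebra. It is then an ideal, so it contains the derived algebra $N_2\oplus\dots\oplus N_l$. Thus $V\supset T$, and $V=T$.
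\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AK} L. Ambrosio and B. Kirchheim, \emph{Rectifiable sets in metric and Banach spaces}, Math. Ann. 318 (2000), 527--555.

\bibitem{AL} G. Antonelli and E. Le Donne, \emph{Pauls rectifiable and purely Pauls unrectifiable smooth hypersurfaces}, arXiv:1910.12812.

\bibitem{AM} G. Antonelli and A. Merlo, \emph{On rectifiable measures in Carnot groups: existence of density}, arXiv:2009.13941.

\bibitem{DS} G. David and S. Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem{DK} G. C. David and K. Kinneberg, \emph{Lipschitz and bi-Lipschitz maps from PI spaces to Carnot groups}, arXiv:1711.03533.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

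\bibitem{FSSC} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{Regular hypersurfaces, intrinsic perimeter and implicit function theorem in Carnot groups}, Comm. Anal. Geom. 11 (2003), 909--944.

\bibitem{Hei} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{IMM} K. O. Idu, V. Magnani and F. P. Maiale, \emph{Characterizations of $k$-rectifiability in homogeneous groups}, J. Math. Anal. Appl. 500 (2021).

\bibitem{JNGV} A. Julia, S. Nicolussi Golo and D. Vittone, \emph{Area of intrinsic graphs and coarea formula in Carnot groups}, arXiv:2004.02520.

\bibitem{Kir} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{KMX} B. Kleiner, S. M\"uller and X. Xie, \emph{Pansu pullback and exterior differentiation for Sobolev maps on Carnot groups}, arXiv:2007.06694.

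\bibitem{LD} E. Le Donne, \emph{Metric Lie groups. Carnot--Carath\'eodory spaces from the homogeneous viewpoint}, arXiv:2410.07291.

\bibitem{Mag} V. Magnani, \emph{Differentiability and area formula on stratified Lie groups}, Houston J. Math. 27 (2001), 297--323.

\bibitem{Mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MSSC} P. Mattila, R. Serapioni and F. Serra Cassano, \emph{Characterizations of intrinsic rectifiability in Heisenberg groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 687--723.

\bibitem{Pansu} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

\bibitem{Pauls} S. D. Pauls, \emph{A notion of rectifiability modeled on Carnot groups}, Indiana Univ. Math. J. 53 (2004), 49--81; arXiv:math/0004069.

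\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{VU} S. K. Vodopyanov and A. D. Ukhlov, \emph{Approximately differentiable transformations and change of variables on nilpotent groups}, Siberian Math. J. 37 (1996), 62--78.

\end{thebibliography}

\end{document}
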